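\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{remark}[lemma]{Remark}}
{\theorembodyfont{\upshape}\newtheorem{example}[lemma]{Example}}
\newcommand{\R}{{\bf R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ome}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\gra}{\nabla}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\title{APPROXIMATION OF THE NEUMANN LAPLACIAN\\ ON ARBITRARY REGIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every region in Euclidean space can be exhausted by smooth
subregions, or by polyhedra, whose Neumann eigenvalues converge to its
variational eigenvalues. Nothing is assumed about the boundary. For regions
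of finite measure with discrete spectrum the resolvents converge in norm, and
we characterize the regions for which the rate is algebraic. We also prove
H\"older stability of the eigenvalues for uniform regions in every dimension,
and for finitely connected plane regions under a Sobolev inequality and a
volume condition.
\par
keywords: Neumann Laplacian, polyhedral approximation, Hardy inequalities,
Sobolev inequalities, spectral stability.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Given a region $\Ome$ in $\R^N$, $N\ge2$, we write $H_\Ome$ for its Neumann
Laplacian, the self-adjoint operator in $L^2(\Ome)$ with quadratic form
\[
Q_\Ome(u)=\int_\Ome|\gra u|^2,\qquad u\in W^{1,2}(\Ome).
\]
Its variational eigenvalues are
\[
\mu_n(\Ome)=\inf_{\dim L=n+1}\ \sup_{0\ne u\in L}
\frac{Q_\Ome(u)}{\int_\Ome u^2},\qquad n=0,1,2,\dots,
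\]
where $L$ runs over subspaces of $W^{1,2}(\Ome)$. If the spectrum is discrete
these are the eigenvalues, and we denote them by $\lam_n(\Ome)$. Otherwise
they increase to the bottom of the essential spectrum, which may be non-empty
even for a bounded plane region, \cite{HSS}.

The Dirichlet eigenvalues of a region are the limits of those of any sequence
of subregions which exhausts it. This fails for Neumann boundary conditions,
because the subregions may have small, almost detached parts which carry
spurious eigenvalues. Burenkov and Davies \cite{BD} pointed out that numerical
methods nevertheless take for granted that an irregular region can be
replaced by a suitable polygonal or smooth one, and that this needs proof even
when the spectrum is discrete. They gave a proof, with a rate, within a
uniform H\"older class.

The other results which we know also restrict the geometry. They cover regions
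described by a common atlas \cite{BL}, Reifenberg flat regions \cite{LMS},
plane regions whose Riemann maps have suitably integrable derivatives
\cite{BGU} and, without a rate, uniform regions \cite{HRT}. John regions can
be exhausted by John regions with controlled constants, \cite{Va}. For plane
regions with boundedly many holes there is a theory of strong convergence,
\cite{CD,BV}, which does not exclude spurious eigenvalues. It is known that a
given sequence of subregions has the right limit exactly when no low modes
concentrate near the boundary, \cite{AC}. To our knowledge it was not known
whether a general region admits any such sequence.

We show that it always does. Our main result, Theorem \ref{main}, states that
every region is exhausted by smooth subregions $G_j$, or by polyhedra, for
which
\[
\lim_{j\to\infty}\lam_n(G_j)=\mu_n(\Ome),\qquad n=0,1,2,\dots.
\]
We start from any smooth exhaustion, solve a semilinear Neumann problem on
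each of its members, and discard the set on which the solution is large. What
remains inherits a prescribed Hardy-type inequality from $\Ome$, and this
rules out spurious eigenvalues.

We then turn to the rate of convergence. Under the Hardy inequality of
\cite{BD} our subregions are, up to a power, the best possible at a given
resolution. This leads to a characterization of the regions which can be
approximated at an algebraic rate. An example shows that the Hardy inequality
alone gives no rate, and that the obvious dyadic approximations can converge
to the wrong answer.

In the final section we make the characterization geometrical for finitely
connected plane regions and for uniform regions. We obtain a two-sided
estimate of the type proved in \cite{BD}, in which neither boundary has to be
locally a graph. Our exponents are not claimed to be optimal, and for the more
regular boundaries treated in \cite{BD,LMS} they may be smaller than those
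found there.

Several ingredients are classical. The use of positive supersolutions to bound
quadratic forms goes back to Jacobi and Picone, and underlies the Lyapunov
function method of \cite{BBCG}. The removal of badly attached parts has an
analogue in the pruning of expander graphs, \cite{SW}. Other debts are noted
where they occur.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inheritance of Hardy-type Inequalities by Subregions}

A region is a non-empty connected open set, and all functions are real. Unless
the contrary is stated, $\Ome$ has finite measure $|\Ome|$. We fix
$x_0\in\Ome$, write $d(x)$ for the distance from $x$ to $\partial\Ome$, and
put $\partial_\eps\Ome=\{x\in\Ome:d(x)\le\eps\}$. The function $d$ is bounded,
and the sets $\{x\in\Ome:d(x)\ge\eps\}$ are compact. For an open set $G$ we
put
\[
\|u\|_G^2=\int_G(|\gra u|^2+u^2).
\]
A norm without a subscript is the $L^2$ norm or the operator norm.

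We call a subregion {\it smooth} if its closure is a compact subset of $\Ome$
and its boundary is $C^\infty$. We call it {\it polyhedral} if its closure is a
compact subset of $\Ome$ and it is a polyhedron with Lipschitz boundary. An
{\it exhaustion} is a sequence of subregions $G_j$, defined for all large $j$,
such that each compact subset of $\Ome$ lies in all but finitely many $G_j$.

We shall refer to the Hardy and Sobolev inequalities
\begin{eqnarray}
\|d^{-\alpha}u\|&\le& c_1\|u\|_\Ome,\qquad u\in W^{1,2}(\Ome),\label{hardy}\\
\|u\|_{L^q(\Ome)}&\le& c_2\|u\|_\Ome,\qquad u\in W^{1,2}(\Ome).\label{sob}
\end{eqnarray}
By \cite[Corollary 2]{BD}, (\ref{hardy}) holds for some $\alpha>0$ if, and only
if, (\ref{sob}) holds for some $q>2$ and $|\partial_\eps\Ome|=O(\eps^\sigma)$
for some $\sigma>0$. We may always take $\alpha\le1$. By
\cite[Proposition 3, Remark 4, Theorem 7]{BD}, inequality (\ref{sob}) implies
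that the spectrum is discrete and that
\begin{equation}\label{ultra}
\|{\rm e}^{-H_\Ome t}f\|_{L^\infty}\le c_3t^{-M/4}\|f\|,\qquad 0<t\le1,
\end{equation}
where $M=2q/(q-2)$ and $c_3$ depends only on $q$ and $c_2$.

\begin{theorem}\label{inherit}
Let $V,W\in C^\infty(\Ome)$, where $V>0$ and $W\ge1$ is bounded. Suppose that
\begin{equation}\label{strict}
\int_\Ome Vu^2<\int_\Ome(|\gra u|^2+Wu^2)
\end{equation}
for all non-zero $u\in W^{1,2}(\Ome)$. Then for every exhaustion by smooth
subregions $U_j$ there is an exhaustion by smooth subregions $G_j\subset U_j$
such that
\begin{equation}\label{her}
\int_GVu^2\le\int_G(|\gra u|^2+Wu^2),\qquad u\in W^{1,2}(G),
\end{equation}
for $G=G_j$. The $G_j$ may instead be taken to be polyhedral.
\end{theorem}

\begin{remark}
If $-\Delta+W-V$ had a positive supersolution tending to infinity at
$\partial\Ome$, its sublevel sets would satisfy (\ref{her}). No such function
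exists even for a ball. We use instead a nonlinear equation on $U_j$, which is
solvable whether or not $U_j$ satisfies (\ref{her}).
\end{remark}

Fix $g\in C^\infty[0,\infty)$ such that $g(s)=s$ for $s\le1$, $0\le g'\le1$ and
$g\le2$. The proof of the theorem rests on the following lemma.

\begin{lemma}\label{cut}
Let $U$ be a smooth subregion of $\Ome$, let $V,W\in C^\infty(\Ome)$ be
positive and let $\eta>0$.

$1.$ There is a strictly positive $w\in C^\infty(\overline U)$ such that
\begin{equation}\label{pde}
-\Delta w+Ww=Vg(w)\ \mbox{ in }U,\qquad
\partial_\nu w=\eta\ \mbox{ on }\partial U,
\end{equation}
where $\nu$ is the outer normal. The function $z=g(w)$ satisfies
\begin{equation}\label{energy}
\int_U(|\gra z|^2+Wz^2)\le\int_UVz^2+2\eta|\partial U|,
\end{equation}
where $|\partial U|$ is the surface area.

$2.$ Every compact set $K\subset U$ on which $w\le1/2$ lies in an open set $G$
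which satisfies $(\ref{her})$, has smooth boundary and has its closure in $U$.
One may instead take $G$ to be a polyhedron with Lipschitz boundary.
\end{lemma}

\Proof 1. Put $w_0=0$ and let $w_{k+1}$ solve the linear problem obtained from
(\ref{pde}) by replacing $g(w)$ by $g(w_k)$. By the maximum principle $w_1>0$
on $\overline U$, the sequence increases, and it is bounded by the solution
with right-hand side $2V$. By elliptic regularity its limit is a solution of
(\ref{pde}) in $C^\infty(\overline U)$. Multiplying by $z$ and integrating we
get
\[
\int_U(g'(w)|\gra w|^2+Wwz)=\int_UVz^2+\eta\int_{\partial U}z .
\]
Since $g'^2\le g'$ and $0\le z\le\min\{w,2\}$, this implies (\ref{energy}).

2. By Sard's theorem there is $t\in(1/2,1)$ such that $\gra w\ne0$ wherever
$w=t$. Choose $\varphi\in C^\infty(\overline U)$, negative in $U$, with
$\varphi=0$ and $\partial_\nu\varphi>0$ on $\partial U$. There is $\tau>0$ such
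that $\gra w\cdot\gra\varphi>0$ where $\varphi\ge-\tau$, and
$|\gra w|^2\ge\tau$ where $|w-t|\le\tau$. For large $k$ put
\[
\Phi={\rm e}^{k\varphi}+{\rm e}^{k(w-t)},\qquad G=\{x\in U:\Phi(x)<1\}.
\]
Then $K\subset G$, and $\{\Phi\le1\}$ is a compact subset of $U\cap\{w<t\}$.
We claim that
\[
k^{-1}\gra w\cdot\gra\Phi
={\rm e}^{k\varphi}\,\gra w\cdot\gra\varphi+{\rm e}^{k(w-t)}|\gra w|^2
\]
is positive where $\Phi=1$. This is clear if $\varphi\ge-\tau$. Otherwise the
first term is $O({\rm e}^{-k\tau})$, while ${\rm e}^{k(w-t)}\in[1/2,1]$, so
that the second is at least $\tau/2$.

Hence $\partial G$ is smooth and $\partial_\nu w>0$ on it. In $G$ we have
$g(w)=w$, so $-\Delta w=(V-W)w$. For $u\in C^\infty(\overline G)$ it follows
that
\[
\int_G|\gra u|^2\ge\int_G\gra w\cdot\gra\Big(\frac{u^2}{w}\Big)
=\int_{\partial G}\frac{u^2}{w}\,\partial_\nu w+\int_G(V-W)u^2 ,
\]
and (\ref{her}) follows by density.

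To obtain a polyhedron, replace $\Phi$ by its piecewise linear interpolant on a
fine regular triangulation. The interpolant and its gradient are uniformly
close to $\Phi$ and $\gra\Phi$. The new $G$ therefore has Lipschitz boundary
and satisfies $\partial_\nu w>0$ on every face, and the same argument applies.

\vskip0.3cm\noindent
\underline{Proof of Theorem \ref{inherit}}
Putting $u=1$ in (\ref{strict}) shows that $V\in L^1(\Ome)$. Apply the lemma to
$U_j$ with $\eta_j|\partial U_j|\to0$, obtaining $w_j$ and $z_j$. The
right-hand sides of (\ref{energy}) are bounded. Hence every subsequence of
$z_j$ has a further subsequence which converges, weakly in
$W^{1,2}_{\rm loc}(\Ome)$ and almost everywhere, to some $z\in W^{1,2}(\Ome)$.
Since $0\le z_j\le2$, dominated convergence and lower semicontinuity give
\[
\int_\Ome(|\gra z|^2+Wz^2)\le\int_\Ome Vz^2 .
\]
By (\ref{strict}), $z=0$. Thus $z_j\to0$ in $L^2_{\rm loc}(\Ome)$, and so
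$\inf_Bw_j\to0$ for every ball $B$ with closure in $\Ome$.

Now $|\Delta w_j|\le(V+W)w_j$, so Harnack's inequality
\cite[Theorem 8.20]{GT} shows that $w_j\to0$ locally uniformly. We may
therefore choose connected compact sets $K_j\subset U_j$ on which $w_j\le1/2$,
and which eventually contain any given compact subset of $\Ome$. Let $G_j$ be
the component containing $K_j$ of the set provided by part 2 of the lemma.
Inequality (\ref{her}) passes to components, and the proof is complete.

\vskip0.3cm
If one accepts a loss in the constant, the construction reduces to a finite
computation with dyadic cubes and applies for all $p$. We use the Whitney
decomposition of $\Ome$, \cite[Chapter VI]{St}. Its cubes $Q$ have sides
$\ell_Q$ comparable with $d$ on $Q$. In the next theorem $d$ is still the
distance to $\partial\Ome$.

\begin{theorem}\label{dyadic}
Let $1\le p<\infty$ and $0<\alpha\le1$, and suppose that
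$\|d^{-\alpha}u\|_{L^p(\Ome)}\le c\|u\|_{W^{1,p}(\Ome)}$ for all
$u\in W^{1,p}(\Ome)$. Then there are $q>p$, $C>0$ and an exhaustion by regions
$P_j$, each the interior of a finite union of Whitney cubes, such that
\[
\|d^{-\alpha}u\|_{L^p(P_j)}+\|u\|_{L^q(P_j)}\le C\|u\|_{W^{1,p}(P_j)}
\]
for all $j$ and all $u\in W^{1,p}(P_j)$.
\end{theorem}

\Proof Write $Q\sim Q'$ if the two cubes share an $(N-1)$-dimensional piece of
boundary. For a family ${\cal U}$ of Whitney cubes and a function $w$ on it put
\[
{\cal E}_{\cal U}(w)=\sum_{Q\sim Q'}\ell_Q^{N-p}|w_Q-w_{Q'}|^p
+\sum_Q\ell_Q^N|w_Q|^p,\qquad
{\cal V}_{\cal U}(w)=\sum_Q\ell_Q^{N-\alpha p}|w_Q|^p ,
\]
where all cubes belong to ${\cal U}$. We omit the subscript for the family of
all cubes.

Let $\phi_Q$ be the Whitney partition of unity, with $\phi_Q$ supported in
$\frac98Q$. Then $u=\sum w_Q\phi_Q$ equals $w_Q$ on $\frac12Q$. Two touching
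cubes are joined by a chain of bounded length for the relation $\sim$, so
$\|u\|^p_{W^{1,p}}\le C{\cal E}(w)$. The hypothesis therefore gives $\gamma>0$
such that $2\gamma{\cal V}\le{\cal E}$. In particular ${\cal V}(1)<\infty$.

Let ${\cal U}_j$ be finite families increasing to the whole decomposition, and
let $w^j$ minimize ${\cal E}_{{\cal U}_j}-\gamma{\cal V}_{{\cal U}_j}$ among
functions with values in $[0,1]$. The minimum is at most $0$. By Fatou's lemma
and dominated convergence, any pointwise limit $w$ of a subsequence satisfies
${\cal E}(w)\le\gamma{\cal V}(w)<\infty$, and so vanishes. Hence the families
${\cal P}_j=\{Q\in{\cal U}_j:w^j_Q<1\}$ eventually contain any given cube.

Given a function $v$ on ${\cal P}_j$ and a small $s>0$, replace $w^j$ by
$((w^j)^p+s|v|^p)^{1/p}$ on ${\cal P}_j$; compare \cite{BF}. The values stay in
$[0,1]$. By the triangle inequality in $\ell^p$, the terms of ${\cal E}$ which
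involve only ${\cal P}_j$ increase in total by at most
$s{\cal E}_{{\cal P}_j}(v)$. A term which joins ${\cal P}_j$ to a cube with
$w^j=1$ does not increase. Minimality therefore gives
\[
\gamma{\cal V}_{{\cal P}_j}(v)\le{\cal E}_{{\cal P}_j}(v).
\]

Let $P_j$ be the component containing $x_0$ of the interior of the union of
${\cal P}_j$. Apply the last inequality to the means of $u\in W^{1,p}(P_j)$
over the cubes of $P_j$. The Poincar\'e inequalities for single cubes and for
adjacent pairs then bound $\|d^{-\alpha}u\|_{L^p(P_j)}$. For a suitable $r>p$,
the Sobolev inequalities for the cubes bound
$\|d^{N(1/p-1/r)}u\|_{L^r(P_j)}$. H\"older's inequality between these two
bounds gives the $L^q$ estimate, as in \cite[Theorem 1]{BD}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of the Spectrum}

For an open set $G$ let $R_G$ be the operator in $L^2(\R^N)$ which equals
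$(H_G+1)^{-1}$ on $L^2(G)$ and zero on its orthogonal complement.

\begin{theorem}\label{main}
Let $\Ome\subset\R^N$ be any region of finite measure.

$1.$ For every exhaustion by smooth subregions $U_j$ there is an exhaustion by
smooth subregions $G_j\subset U_j$ such that
\begin{equation}\label{conv}
\lim_{j\to\infty}\lam_n(G_j)=\mu_n(\Ome)
\end{equation}
for all $n\ge0$. The $G_j$ may instead be taken to be polyhedral.

$2.$ The following conditions are equivalent.

(a) $H_\Ome$ has discrete spectrum.

(b) There is an exhaustion by smooth, or by polyhedral, subregions $G_j$ such
that $\|R_{G_j}-R_\Ome\|\to0$.

If they hold, then the exhaustion of part $1$ has the property in (b).
\end{theorem}

\begin{remark}
Part 1 also holds if $|\Ome|=\infty$. There are then arbitrarily large $r$ with
$|\Ome\cap B(0,2r)|\le2^{N+1}|\Ome\cap B(0,r)|$, and cut-off functions show
that $0$ is in the spectrum. It is not an eigenvalue, so all the $\mu_n(\Ome)$
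vanish, and Lemma \ref{upper} below gives (\ref{conv}) for every exhaustion.
The theorem makes no claim about spurious eigenvalues in gaps above the bottom
of the essential spectrum.
\end{remark}

\begin{remark}
The measure and the Dirichlet eigenvalues converge along every exhaustion.
Consider a non-strict inequality between continuous functions of these
quantities and of finitely many Neumann eigenvalues. If it is valid for all
polyhedra, or for all smooth bounded regions, then by the theorem it is valid
for all regions of finite measure. For example, P\'olya's conjecture for the
Neumann eigenvalues of arbitrary regions reduces to the case of polyhedra.
\end{remark}

We need two lemmas. The first is standard, and the second is a form of the
criterion in \cite{AC}. Functions on $G_j$ and their gradients are extended by
zero.

\begin{lemma}\label{upper}
For every exhaustion, $R_{G_j}\to R_\Ome$ strongly and
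$\limsup_j\mu_n(G_j)\le\mu_n(\Ome)$.
\end{lemma}

\Proof Let $u_j=R_{G_j}f$. The pairs $(u_j,\gra u_j)$ are bounded in $L^2$, and
any weak limit has the form $(u,\gra u)$ with $u\in W^{1,2}(\Ome)$. Testing the
equation for $u_j$ with restrictions of functions in $W^{1,2}(\Ome)$ shows that
$u=R_\Ome f$. The convergence is strong because
$\|u_j\|_{G_j}^2=(f,u_j)\to(f,u)=\|u\|_\Ome^2$.

If $L\subset W^{1,2}(\Ome)$ has finite dimension, then $Q_{G_j}\le Q_\Ome$ on
$L$, and $\int_{G_j}u^2\to1$ uniformly on the unit sphere of $L$. This gives
the second statement.

\begin{lemma}\label{lower}
Let the regions $G_j$ of an exhaustion have discrete spectrum. Suppose that
for some $\Lambda$, some $\phi\in C_c^\infty(\Ome)$ and all $j$
\begin{equation}\label{persson}
\Lambda\int_{G_j}u^2\le Q_{G_j}(u)+\int_{G_j}\phi u^2,\qquad
u\in W^{1,2}(G_j).
\end{equation}
Then $\liminf_j\lam_n(G_j)\ge\min\{\Lambda,\mu_n(\Ome)\}$ for all $n$.
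\end{lemma}

\Proof We may pass to a subsequence and assume that $\lam_i(G_j)\to\nu_i$ for
$i\le n$, with $\nu_n<\Lambda$. Let $f_{i,j}$ be corresponding orthonormal
eigenfunctions. We may also assume that $(f_{i,j},\gra f_{i,j})$ converges
weakly to $(f_i,\gra f_i)$, and that $f_{i,j}\to f_i$ in
$L^2_{\rm loc}(\Ome)$. As in the last proof, $H_\Ome f_i=\nu_if_i$.

For $r_j=f_{i,j}-f_i$ we have
\[
\int_{G_j}r_j^2\to1-\|f_i\|^2,\qquad
Q_{G_j}(r_j)\to\nu_i(1-\|f_i\|^2),\qquad\int_{G_j}\phi r_j^2\to0 .
\]
Since $\nu_i<\Lambda$, inequality (\ref{persson}) forces $\|f_i\|=1$. Hence
$f_{i,j}\to f_i$ in $L^2(\Ome)$, the functions $f_0,\dots,f_n$ are orthonormal,
and $\mu_n(\Ome)\le\nu_n$.

\vskip0.3cm\noindent
\underline{Proof of Theorem \ref{main}}
1. Let $\Sigma=\lim_n\mu_n(\Ome)\in[0,\infty]$ and let $-1<\Lambda<\Sigma$. We
claim that there is a non-negative $\phi\in C_c^\infty(\Ome)$ such that
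\[
\Lambda\|u\|^2<Q_\Ome(u)+\int_\Ome\phi u^2
\]
for all $u\ne0$. If not, there are unit vectors $u_k$ with
$Q_\Ome(u_k)+k\int_{d\ge1/k}u_k^2\le\Lambda$, and these tend weakly to zero.
For $\Lambda<\Lambda'<\Sigma$ the spectral projection of $H_\Ome$ for
$(-\infty,\Lambda']$ has finite rank. Therefore
$\liminf Q_\Ome(u_k)\ge\Lambda'$, which is a contradiction.

Theorem \ref{inherit}, with $V=\Lambda+1$ and $W=\phi+1$, now gives an
exhaustion $G_j^\Lambda\subset U_j$ which satisfies (\ref{persson}). Take
$\Lambda_k\uparrow\Sigma$. By Lemma \ref{lower} there are $j_1<j_2<\cdots$ such
that, for $j\ge j_k$, the region $G_j^{\Lambda_k}$ contains $\{d\ge1/k\}$ and
\[
\lam_n(G_j^{\Lambda_k})\ge\min\{\Lambda_k,\mu_n(\Ome)\}-1/k,\qquad n\le k .
\]
Put $G_j=G_j^{\Lambda_k}$ for $j_k\le j<j_{k+1}$. Since $\mu_n(\Ome)\le\Sigma$,
Lemma \ref{upper} completes the proof of (\ref{conv}).

2. A norm limit of compact operators is compact, so (b) implies (a).
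Conversely assume (a), and let $\omega_n=(1+\lam_n(\Ome))^{-1}$. Choose $n$
with $\omega_n>\omega_{n+1}$, and let $E$ be the projection onto the first
$n+1$ eigenfunctions of $H_\Ome$. By Lemma \ref{upper},
\[
\|R_{G_j}-R_\Ome E-S_j\|\to0,\qquad\mbox{where }S_j=(I-E)R_{G_j}(I-E).
\]
The $(n+2)$th largest eigenvalue of $R_\Ome E+S_j$ is at least
$\min\{\omega_n,\|S_j\|\}$, and by (\ref{conv}) it tends to $\omega_{n+1}$.
Hence $\limsup\|S_j\|\le\omega_{n+1}$, and so
$\limsup\|R_{G_j}-R_\Ome\|\le2\omega_{n+1}$. Letting $n\to\infty$ gives (b).

\begin{remark}
Under the Hardy inequality (\ref{hardy}), the regions $P_j$ of Theorem
\ref{dyadic} satisfy (\ref{persson}) for every $\Lambda$ and a suitable $\phi$.
Their eigenvalues therefore converge to those of $\Ome$. They also satisfy a
heat kernel bound of the form (\ref{ultra}) uniformly in $j$.
\end{remark}

One exhaustion serves for all second order operators at once.

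\begin{corollary}
Let $G_j$ be as in (b). Let $a(x)$ be a bounded, measurable, symmetric and
uniformly positive matrix on $\Ome$, and let $b\ge0$ be bounded and measurable.
Define $R'_G$ in the same way as $R_G$, using the form
$\int_G(a\gra u\cdot\gra u+bu^2)$ on $W^{1,2}(G)$. Then
$\|R'_{G_j}-R'_\Ome\|\to0$.
\end{corollary}

\Proof Strong convergence is proved as in Lemma \ref{upper}, and $R'_\Ome$ is
compact. It is therefore enough to show that $u_j=R'_{G_j}f_j\to0$ whenever
$f_j\to0$ weakly. By self-adjointness $u_j\to0$ weakly. The norms
$\|u_j\|_{G_j}$ are bounded, so $u_j=R_{G_j}^{1/2}h_j$ with $h_j$ bounded in
$L^2$. Since $R_{G_j}^{1/2}$ converges in norm to a compact operator, the
sequence $u_j$ is precompact.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Rate of Convergence}

We now ask how well $\Ome$ can be approximated by subregions which stay at
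distance $\eps$ from its boundary. Let $D_\eps$ be the component of
$\{x\in\Ome:d(x)>\eps\}$ which contains $x_0$, or the empty set if
$\eps\ge d(x_0)$. Put
\[
m(\eps)=|\Ome\setminus D_\eps|.
\]
For an open set $G$ of finite measure and a bounded function $f$ define
\begin{equation}\label{I}
I_G(f)=\min_{u\in W^{1,2}(G)}\int_G\big(|\gra u|^2+(u-f)^2\big)
=\int_Gf^2-(R_Gf,f).
\end{equation}
Restriction of $u$ shows that $I_G(f)$ increases with $G$. If $|f|\le1$ then
$I_G(f)\le|G|$, and truncation shows that the minimizer satisfies $|u|\le1$.
For $G\subset\Ome$ we put
\[
\delta(G)=|\Ome\setminus G|+\sup_{|f|\le1}\big(I_\Ome(f)-I_G(f)\big),
\qquad\kappa(\eps)=\delta(D_\eps).
\]
The quantity $\delta(G)$ decreases as $G$ increases. It measures the volume and
the conductance lost in passing from $\Ome$ to $G$. It is almost insensitive to
small detached parts of $G$.

\begin{theorem}\label{rate}
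$1.$ Every region $G$ with $x_0\in G\subset\Ome\setminus\partial_\eps\Ome$
satisfies
\[
\|R_G-R_\Ome\|\ge\frac{\kappa(\eps)}{3|\Ome|}.
\]

$2.$ Suppose that $(\ref{hardy})$ holds with $0<\alpha\le1$. Then
$\kappa(\eps)\to0$ as $\eps\to0$. There is $C>0$ such that for all small $\eps$
some smooth subregion $G$ with $x_0\in G\subset\Ome\setminus\partial_\eps\Ome$
satisfies
\[
\|R_G-R_\Ome\|\le C\kappa(2\eps)^{\alpha/(21N)} .
\]
One may instead take $G$ to be polyhedral.
\end{theorem}

\Proof We have
$|\Ome\setminus G|=((R_\Ome-R_G)1,1)\le|\Ome|\,\|R_G-R_\Ome\|$. By (\ref{I}) it
follows that $\delta(G)\le3|\Ome|\,\|R_G-R_\Ome\|$. This proves part 1, since
$G\subset D_\eps$. Together with Theorem \ref{main} it shows that
$\kappa(\eps)\to0$ when the spectrum is discrete. The rest of the proof has
four steps, in which $c$ and $C$ denote positive constants independent of
$\eps$.

1. Using the regularized distance \cite[Chapter VI]{St}, choose
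$V\in C^\infty(\Ome)$ comparable with $d^{-\alpha}$ and so small that
\begin{equation}\label{half}
2\int_\Ome Vu^2\le\|u\|_\Ome^2,\qquad u\in W^{1,2}(\Ome).
\end{equation}
Putting $u=1$ in (\ref{hardy}) shows that $V\in L^2(\Ome)$. Write
$D=D_{2\eps}$ and $\kappa=\kappa(2\eps)$, and choose a smooth subregion $U$
with $\overline D\subset U\subset D_\eps$. Apply Lemma \ref{cut} with $W=1$,
$2\eta|\partial U|=\kappa$ and $K=\overline D\cap\{w\le1/2\}$, obtaining $w$,
$z$ and $G$.

We first estimate $a=\|z\|_U^2$. For $T>0$ let $f=\min\{V,T\}z$ on $U$, let
$f=0$ elsewhere, and put $b=(f,z)$. By (\ref{energy}),
\[
a\le b+4\int_{V>T}V+\kappa\le b+C/T+\kappa .
\]
We have $(R_Uf,f)=\max_u\{2(f,u)-\|u\|_U^2\}$, and similarly for $\Ome$. Hence
(\ref{half}) gives $(R_\Ome f,f)\le\int f^2/(2V)\le b/2$. Since $|f|\le2T$ and
$\delta(U)\le\kappa$,
\[
2b-a\le(R_Uf,f)\le(R_\Ome f,f)+4T^2\kappa\le b/2+4T^2\kappa .
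\]
Eliminating $b$ and putting $T=\kappa^{-1/3}$ we obtain
\begin{equation}\label{a}
a\le C\kappa^{1/3}.
\end{equation}

2. Put $h=\kappa^{1/(7N)}$. We claim that $\{d>h\}\subset G$ for small $\eps$.
The set $\partial_{2\eps}\Ome$ contains a ball of radius $\eps$, so
$\kappa\ge c\eps^N$ and $h\ge4\eps$. If $d(x)>h$, then the ball $B(x,h/2)$ lies
in one component of $\{d>2\eps\}$. Its measure $c\kappa^{1/7}$ exceeds
$m(2\eps)$, so this component is $D$. On the ball $|\Delta w|\le Ch^{-2}w$. If
$w(x)>1/2$, Harnack's inequality gives $z\ge c$ on $B(x,h/4)$. Then
$a\ge c\kappa^{1/7}$, contrary to (\ref{a}). This proves the claim.

By (\ref{her}), applied to characteristic functions, each component of $G$
meets the compact set $\{V\le1\}$. This set and $x_0$ lie in a fixed connected
compact subset of $\Ome$, which lies in $G$ for small $\eps$. Hence $G$ is
connected and contains $x_0$.

3. Let $G'=D\cap\{w<1/2\}$, so that $G'\subset G$ and $|D\setminus G'|\le4a$.
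Given $|f|\le1$, let $u$ be the minimizer for $I_{G'}(f)$. The function
$v=(1-4z)_+u$, extended by zero, belongs to $W^{1,2}(D)$. It satisfies
$\|\gra v\|\le\|\gra u\|+4a^{1/2}$, and $|v-u|\le4z$ on $G'$. Using it in
(\ref{I}) gives $I_D(f)\le I_{G'}(f)+Ca^{1/2}$. Therefore
\[
\delta(G)\le\delta(G')\le\kappa+Ca^{1/2}\le C\kappa^{1/6}.
\]

4. Consider those cubes of a grid of side $h$ which lie in $\{d>h\}$. Let $P$
be the orthogonal projection onto the functions which are constant on each of
them and vanish elsewhere. Almost everywhere on the rest of $\Ome$ we have
$d\le Ch$. Let $X$ be $G$ or $\Ome$. The Poincar\'e inequality for cubes,
together with (\ref{her}) or (\ref{half}), gives
\[
\|u-Pu\|^2\le h^2Q_X(u)+Ch^\alpha\int_XVu^2\le Ch^\alpha\|u\|_X^2 ,
\qquad u\in W^{1,2}(X).
\]
Hence $\|(I-P)R_X\|\le Ch^{\alpha/2}$. If $\|f\|\le1$, then $Pf$ vanishes
outside $G$ and $|Pf|\le h^{-N/2}$, so
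\[
0\le((R_G-R_\Ome)Pf,Pf)=I_\Ome(Pf)-I_G(Pf)\le h^{-N}\delta(G).
\]
We conclude that
$\|R_G-R_\Ome\|\le C\kappa^{\alpha/(14N)}+C\kappa^{1/42}$, which implies the
stated bound.

\begin{corollary}\label{equiv}
For any region of finite measure the following conditions are equivalent.

(c) For some $\theta>0$ there are smooth, or polyhedral, subregions $G_\eps$
with $x_0\in G_\eps\subset\Ome\setminus\partial_\eps\Ome$ such that
$\|R_{G_\eps}-R_\Ome\|=O(\eps^\theta)$ as $\eps\to0$.

(d) Inequality $(\ref{sob})$ holds for some $q>2$, and
$\kappa(\eps)=O(\eps^\sigma)$ for some $\sigma>0$.
\end{corollary}

\Proof Since $|\partial_\eps\Ome|\le\kappa(\eps)$, condition (d) implies
(\ref{hardy}), and hence (c). If (c) holds then
$\kappa(\eps)=O(\eps^\theta)$. Let $\chi$ be the characteristic function of
$\partial_\eps\Ome$. Since $\chi R_{G_\eps}=0$, we have
$\|\chi R_\Ome^{1/2}\|^2=\|\chi R_\Ome\chi\|=O(\eps^\theta)$. In other words
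\[
\int_{\partial_\eps\Ome}u^2\le C\eps^\theta\|u\|_\Ome^2 .
\]
Summing over dyadic values of $\eps$ gives (\ref{hardy}) for
$2\alpha<\theta$, and (\ref{sob}) follows.

\begin{example}\label{ex}
We show that the cutting in Theorem \ref{main} cannot be omitted, and that
(\ref{hardy}) does not imply any rate of convergence.

Let $S=(-1,1)^2$, $x_0=(0,-1/2)$, $r_j=2^{-j-2}$ and
$T_j=[4r_j,5r_j]\times[0,r_j]$ for $j\ge1$. Divide $T_j$ into squares of side
$h_j=2^{-k_j}$, where $k_j$ is large. Let $K_j$ consist of the centres of those
squares which touch $\partial T_j$, except for one, the door, at the middle of
the bottom side. Let $\Ome$ be $S$ with the origin and all the $K_j$ removed.
A countable closed set is removable, so $W^{1,2}(\Ome)=W^{1,2}(S)$ and
$H_\Ome=H_S$. Also $|\partial_\eps\Ome|=O(\eps)$, so (\ref{hardy}) holds.

Let $\Pi_k$ be the component containing $x_0$ of the interior of the union of
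the closed dyadic squares of side $2^{-k}$ which lie in $\Ome$. For $k=k_j$ the
inside of $T_j$ is a room joined to the rest of $\Pi_k$ only by the door. Let
$y$ be the centre of the door, and use the test function equal to
\[
\min\Big\{1,\frac{\log_+(|x-y|/h_j)}{\log(r_j/4h_j)}\Big\}
\]
in the room and to zero elsewhere. This gives
$\lam_1(\Pi_{k_j})\le Cr_j^{-2}/\log(r_j/4h_j)$. If $k_j$ increases rapidly,
then $\lam_1(\Pi_{k_j})\to0$, although $\lam_1(\Ome)=\pi^2/4$.

Next let $\Gamma_j$ be the top side of $T_j$, and let $f=\sin(\pi x_2/2)$. The
minimizer for $I_S(f)$ is a non-zero multiple of $f$, and does not satisfy the
Neumann condition on $\Gamma_j$. Hence
$\gamma_j=I_S(f)-I_{S\setminus\Gamma_j}(f)$ is positive, and it does not depend
on the choice of the $k_i$. Since $D_{h_j}$ does not meet $\Gamma_j$, we have
$\kappa(h_j)\ge\gamma_j$. Given any positive function $\omega$ with
$\omega(0+)=0$, we can therefore arrange that
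$\kappa(h_j)/\omega(h_j)\to\infty$. By Theorem \ref{rate} no choice of
subregions then achieves the rate $O(\omega(\eps))$. The same argument with
cubes gives a simply connected region with no rate when $N\ge3$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perturbations of Irregular Regions}

The slow convergence in Example \ref{ex} is caused by walls which are opaque at
one resolution and transparent at a much finer one. The following condition
excludes them. Let $A,B>1$ and $0<\eps_0<d(x_0)/A$. We say that $\Ome$
satisfies the {\it collar condition} if, for all $\eps\le\eps_0$ and
$u\in W^{1,2}(D_\eps)$, ther is $v\in W^{1,2}_{\rm loc}(\Ome)$ such that
$v=u$ on $D_{A\eps}$ and
\begin{equation}\label{collar}
\int_{\Ome\setminus D_{A\eps}}|\gra v|^2
\le B\int_{D_\eps\setminus D_{A\eps}}|\gra u|^2 .
\end{equation}
We then define $\beta>0$ by $A^{-\beta}=1-1/B$.

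Recall that a bounded region is $a$-{\it uniform}, where $a\ge1$, if any two of
its points $x,x'$ are joined in it by a curve of length at most $a|x-x'|$ along
which $d(\xi)\ge a^{-1}\min\{|\xi-x|,|\xi-x'|\}$. Lipschitz regions and the von
Koch snowflake are examples.

\begin{proposition}\label{classes}
$1.$ Let $N=2$, and suppose that the complement of $\Ome$ in the Riemann sphere
has finitely many components, none of which is a point. Then the collar
condition holds with $A=3$ and an absolute constant $B$.

$2.$ Let $\Ome\subset\R^N$ be $a$-uniform. Then the collar condition holds with
$A$, $B$ and $\eps_0/d(x_0)$ depending only on $N$ and $a$.
\end{proposition}

Part 1 is proved by means of stream functions, as in \cite{CD,BV}; related
approximations appear in \cite{KZ}. Part 2 follows the method of \cite{Jo}.

\vskip0.3cm\noindent
\Proof 1. Choose $\eps_0$ so small that $D_{3\eps_0}$ contains loops generating
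the first homology group of $\Ome$, and that every circle of radius at most
$3\eps_0$ centred on $\partial\Ome$ meets the complement. A function
$\psi\in C_c^\infty(\Ome)$ vanishes somewhere on each such circle, so
\[
\int_{B(y,3\eps)}\psi^2\le(6\pi\eps)^2\int_{B(y,3\eps)}|\gra\psi|^2,
\qquad y\in\partial\Ome .
\]
Summing over a maximal $\eps$-separated subset of $\partial\Ome$ gives
\begin{equation}\label{loc}
\int_{d\le2\eps}\psi^2\le C\eps^2\int_{d<3\eps}|\gra\psi|^2 ,
\end{equation}
where $C$ is absolute.

Let $\chi=\min\{1,d/\eps-1\}$ on $D_\eps$ and $\chi=0$ elsewhere. Put
$F=\chi\gra u$ and $e=\int_{D_\eps\setminus D_{3\eps}}|\gra u|^2$, and write
$\gra^\perp=(-\partial_2,\partial_1)$. Since $\chi\psi\in W_0^{1,2}(D_\eps)$, we
have $\int\gra u\cdot\gra^\perp(\chi\psi)=0$. Hence, by (\ref{loc}),
\[
\Big|\int_\Ome F\cdot\gra^\perp\psi\Big|
=\Big|\int_{D_\eps}\psi\,\gra u\cdot\gra^\perp\chi\Big|
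\le\Big(Ce\int_{d<3\eps}|\gra\psi|^2\Big)^{1/2}.
\]
By the Riesz representation theorem there is a field $F'$, vanishing where
$d\ge3\eps$, such that $\|F'\|^2\le Ce$ and $F-F'$ is curl-free in $\Ome$. On
$D_{3\eps}$ this difference equals $\gra u$, so all its periods vanish. It is
therefore the gradient of a function $v$ which equals $u$ on $D_{3\eps}$, and
(\ref{collar}) holds with $B=2+2C$.

2. If $d\ge t$ at two points, then $d\ge t/(2a)$ on the curve joining them. In
particular
\begin{equation}\label{core}
\{d\ge3a\eps\}\subset D_\eps\qquad\mbox{if }3a\eps\le d(x_0).
\end{equation}
Put $s=3a\eps$ and $r=8a^2s$, and assume that $2r\le d(x_0)$. Let $\{y_i\}$ be
a maximal $r$-separated subset of $\partial\Ome$. By following a curve from a
point near $y_i$ towards $x_0$, we find $x_i\in B(y_i,r)$ with
$d(x_i)\ge r/(2a)$. Let $u_i$ be the mean of $u$ over $B(x_i,s)$.

Any two points of $B(y_i,7r)$ at which $d\ge r/(2a)$ are joined by a chain of
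boundedly many well overlapping balls of radius $s$. By (\ref{core}) these lie
in $Y_i=D_\eps\cap B(y_i,Cr)$. The Poincar\'e inequality therefore gives
\begin{equation}\label{chain}
r^N|u_i-u_j|^2+\int_{B(y_i,3r)\cap\{d>r\}}|u-u_i|^2\le Cr^2\int_{Y_i}|\gra u|^2
\end{equation}
whenever $|y_i-y_j|\le6r$.

Choose Lipschitz functions $\phi_i\ge0$, supported in $B(y_i,3r)$ and with
$|\gra\phi_i|\le C/r$, whose sum $\phi$ is at most $1$ and equals $1$ on
$\partial_r\Ome$. Put $v=(1-\phi)u+\sum\phi_iu_i$. Where $d>r$ we have
\[
\gra v=(1-\phi)\gra u+\sum_i(u_i-u)\gra\phi_i,
\]
while on $B(y_i,3r)\cap\partial_r\Ome$ we have
$\gra v=\sum_j(u_j-u_i)\gra\phi_j$. The sets $Y_i$ have bounded overlap. If $A$
is large enough they do not meet $D_{A\eps}$, and $v=u$ there. Thus
(\ref{collar}) follows from (\ref{chain}).

\vskip0.3cm
The next lemma uses the hole-filling argument of \cite{Wi}.

\begin{lemma}\label{fill}
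Suppose that $\Ome$ satisfies the collar condition and that
$m(t)\le c_4t^\sigma$ for all $t>0$, where $0<\sigma<\beta$. Then
$\kappa(\eps)\le C\eps^\sigma$ for $\eps\le\eps_0$, where $C$ depends only on
$A,B,\eps_0,\sigma,c_4$ and an upper bound for $|\Ome|$.
\end{lemma}

\Proof Given $|f|\le1$, let $u$ be the minimizer for $I_{D_\eps}(f)$, and put
$E(t)=\int_{D_\eps\setminus D_t}|\gra u|^2\le|\Ome|$. For $\eps\le t\le\eps_0$
apply the collar condition to the restriction of $u$ to $D_t$, and truncate the
resulting function to $[-1,1]$. Using it as a test function for $I_\Ome(f)$ we
obtain
\begin{equation}\label{hole}
0\le I_\Ome(f)-I_{D_\eps}(f)\le-E(At)+B\big(E(At)-E(t)\big)+4m(At).
\end{equation}
Hence $E(t)\le A^{-\beta}E(At)+4m(At)$. The finite number
$Z=\sup_{t\ge\eps}t^{-\sigma}E(t)$ therefore satisfies
\[
Z\le\max\{A^{\sigma-\beta}Z+4c_4A^\sigma,\ \eps_0^{-\sigma}|\Ome|\},
\]
so that $Z\le C$. The lemma follows by putting $t=\eps$ in (\ref{hole}).

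\begin{lemma}\label{compare}
Let $\Ome_1,\Ome_2$ be regions of finite measure, each of which satisfies
$(\ref{sob})$ and contains a ball of radius $r$. Put
\[
\delta=|\Ome_1\setminus\Ome_2|+|\Ome_2\setminus\Ome_1|
+\sup_{|f|\le1}|I_{\Ome_1}(f)-I_{\Ome_2}(f)| .
\]
Then $|\lam_n(\Ome_1)-\lam_n(\Ome_2)|\le Cn^{(M+4)/N}\delta$ for all $n\ge1$,
where $C$ depends only on $N,q,c_2$ and $r$.
\end{lemma}

\Proof Comparison with the Dirichlet problem for the ball gives
$1+\lam_n(\Ome_i)\le\Lambda$, where $\Lambda=Cn^{2/N}$. Let $f$ be a unit vector
in the span of the first $n+1$ eigenfunctions of $H_{\Ome_1}$. Applying
(\ref{ultra}) with $t=1/\Lambda$ to ${\rm e}^{H_{\Ome_1}t}f$, we get
$\|f\|_{L^\infty}\le{\rm e}\,c_3\Lambda^{M/4}$. By (\ref{I}),
\[
(R_{\Ome_2}f,f)\ge(R_{\Ome_1}f,f)-\delta\|f\|_{L^\infty}^2
\ge(1+\lam_n(\Ome_1))^{-1}-C\Lambda^{M/2}\delta .
\]
By the variational principle the right-hand side is a lower bound for
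$(1+\lam_n(\Ome_2))^{-1}$. Interchanging the two regions we obtain
$|\lam_n(\Ome_1)-\lam_n(\Ome_2)|\le C\Lambda^{2+M/2}\delta$.

\begin{theorem}\label{stable}
Let $\Ome$ be a region of finite measure which satisfies the collar condition.

$1.$ Conditions (c) and (d) are equivalent to the following.

(e) Inequality $(\ref{sob})$ holds for some $q>2$, and
$|\Ome\setminus D_\eps|=O(\eps^\sigma)$ for some $\sigma>0$.

$2.$ Suppose that (e) holds, with $\sigma<\beta$. Then there is $C>0$ such that
\begin{equation}\label{final}
|\lam_n(\Ome')-\lam_n(\Ome)|\le Cn^{(M+4)/N}\eps^\sigma
\end{equation}
for all $n\ge1$, all $\eps\le\eps_0$ and every region $\Ome'$ with
$D_\eps\subset\Ome'\subset\Ome$ which satisfies $(\ref{sob})$ with the same $q$
and $c_2$.
\end{theorem}

\Proof We have $m\le\kappa$, and we may always decrease $\sigma$. Part 1
therefore follows from Lemma \ref{fill}. In part 2 both regions contain the
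ball $B(x_0,d(x_0)-\eps_0)$, and
$\delta(\Ome')\le\kappa(\eps)\le C\eps^\sigma$. Lemma \ref{compare} then gives
(\ref{final}).

\begin{remark}
Part 2 is the conclusion of \cite[Corollary 16]{BD}, without the auxiliary
family of subregions which is assumed there and which is constructed there only
for H\"older boundaries. By Proposition \ref{classes} the theorem applies to
every simply connected plane region of finite area, with an absolute constant
$\beta$.
\end{remark}

For uniform regions all the hypotheses hold automatically, and the regions need
not be nested.

\begin{corollary}
Let $N\ge2$, $a\ge1$ and $0<r<r'$. There are $C,\sigma,\tau>0$, depending only
on these numbers, with the following property. Let $\Ome_1,\Ome_2$ be
$a$-uniform regions which contain $B(x_0,r)$ and lie in $B(x_0,r')$, and let
$\eps$ be the Hausdorff distance between their complements. Then
\[
|\lam_n(\Ome_1)-\lam_n(\Ome_2)|\le Cn^\tau\eps^\sigma,\qquad n\ge1 .
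\]
\end{corollary}

\Proof By the extension theorem of \cite{Jo}, both regions satisfy (\ref{sob})
with constants depending only on the data. Every ball of radius $t\le r/2$
centred on $\partial\Ome_i$ contains a ball of radius $t/(2a)$ lying in
$\Ome_i$, by the argument which produced the points $x_i$ above. The boundaries
are therefore uniformly porous, so $|\partial_t\Ome_i|\le Ct^\sigma$ for some
$\sigma>0$, \cite{MV}. By (\ref{core}) the same bound holds for $m(t)$, and we
may assume that $\sigma<\beta$.

It suffices to consider small $\eps>0$, since $\lam_n(\Ome_i)\le Cn^{2/N}$. The
set $D_\eps$ formed from $\Ome_1$ lies in $\Ome_2$. Hence Proposition
\ref{classes} and Lemma \ref{fill} give
$|\Ome_1\setminus\Ome_2|\le C\eps^\sigma$ and
\[
I_{\Ome_1}(f)\le I_{D_\eps}(f)+C\eps^\sigma\le I_{\Ome_2}(f)+C\eps^\sigma,
\qquad|f|\le1 .
\]
The same holds with the regions interchanged, and Lemma \ref{compare} completes
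the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
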